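\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\bx{{\bf x}}
\def\bp{{\bf p}}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bb{{\bf b}}

\begin{document}
\title{MULTIPLE PAIR PRODUCTION IN ULTRAPERIPHERAL HEAVY ION
COLLISIONS BEYOND THE POISSON DISTRIBUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fields of two ultrarelativistic heavy ions can create several $e^+e^-$
pairs in one collision. The number of pairs is usually taken to be Poisson
distributed, and at small impact parameters its mean is known analytically
only if one of the ions is treated in lowest order. Both approximations are
removed here in the high energy limit. In a basis of boost eigenstates the
pair creation amplitude is a single commutator of two unitary operators. This
gives the multiplicity distribution with all exchange terms and to all orders
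in $Z_1\alpha$ and $Z_2\alpha$. At fixed charges it does not approach a Poisson
distribution as the rapidity interval grows. For impact parameters $b$ small
compared to the Compton wavelength $1/m$ the commutator is diagonalized. The
coefficient of $\ln(1/mb)$ in every cumulant per unit rapidity is expressed
through Coulomb phase shifts, and the remainder is proved to be bounded. The
formula of Lee and Milstein is the lowest order in $Z_2\alpha$ of the first
cumulant.
\end{abstract}

\section{Introduction}

In a close ultraperipheral collision of two lead ions at the LHC the average
number of $e^+e^-$ pairs is larger than one. In the review by Baur
\cite{baur}, which follows Ref.~\cite{baur90}, this process is described with
a sudden approximation and with pairs treated as bosons. The problem is then
that of a driven oscillator, and the number $N$ of pairs has a Poisson
distribution. The analytical expression quoted there for its mean \cite{lms}
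is of lowest order and holds for $b\gg1/m$, where $m$ is the electron mass.
Baur points out that multiple pair production requires the region
$b\lesssim1/m$. This is also the region favoured by a trigger on neutrons from
mutual giant resonance excitation.

The retarded solution of the Dirac equation for two ions on the light cone is
known \cite{sw,bm}, and it determines the mean multiplicity \cite{bgmp,aste}.
Baltz evaluated this mean numerically to all orders \cite{baltz}. The best
analytical result appears to be that of Lee and Milstein \cite{lm}. It covers
$b\lesssim1/m$ in the leading logarithm of the energy and includes an explicit
formula for $mb\ll1$. It is exact in one charge and of lowest order in the
other. For two heavy ions the two Coulomb corrections are added and the mixed
terms are assumed to be small.

The Pauli principle leads to exchange terms, so that the Poisson law cannot be
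exact \cite{htb,bgmp}. The lowest exchange term was computed numerically for
two pairs at $b=0$ in Ref.~\cite{htb}. In Refs.~\cite{lms,lm} these terms are
dropped, since in a given order they carry fewer powers of the energy
logarithm. Complete distributions are known for spatially uniform fields, see
e.g.\ Refs.~\cite{fgl,kri}.

The purpose of this paper is to obtain the complete distribution for the
colliding ions, exactly in both $a_1=Z_1\alpha$ and $a_2=Z_2\alpha$. The model
is that of Refs.~\cite{sw,bm,bgmp}: the ions are point sources of an external
field and move on the light cone, and the leptons do not interact with each
other. Pairs are counted through their electrons in a rapidity interval of
length $Y$. For a collider with Lorentz factor $\gamma$ one puts
$Y\simeq\ln\gamma^2$. This last identification has logarithmic accuracy, as in
Refs.~\cite{lms,lm}.

The main result concerns close collisions, $mb\le1$. For any $w>0$
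\be
\lim_{Y\to\infty}\frac{\ln\langle w^N\rangle}{Y}
=\frac{2}{\pi^2}\ln\frac1{mb}\sum_{l=0}^\infty\int d\nu\,ds\,
\ln\left[1+(w-1)\frac{\sin^2\phi_l(s,\nu)}{\cosh^2\pi\nu}\right]+O(1),
\label{main}
\ee
where $O(1)$ is bounded for $mb\to0$. The integrals over $\nu$ and $s$ extend
over the real line, and
\be
\phi_l(s,\nu)=\Delta_l(s)-\Delta_{l+1}(s-\nu),
\label{phi}
\ee
\be
\Delta_l(s)=\delta_l(s+a_+)+\delta_l(s-a_+)-\delta_l(s+a_-)-\delta_l(s-a_-).
\label{Delta}
\ee
Here $a_\pm=(a_1\pm a_2)/2$, and
$\delta_l(s)=\arg\Gamma\big(\frac{|l|+1}{2}+is\big)$ is a Coulomb phase shift.

In section~\ref{sec:amp} the amplitude is brought into the form of a
commutator. The distribution at arbitrary $b$ is discussed in
section~\ref{sec:stat}. In section~\ref{sec:close} eq.~(\ref{main}) is proved
and compared with earlier results. Section~\ref{sec:co} contains the
conclusions.

\section{Strong Fields, the Amplitude to All Orders}\label{sec:amp}

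We put $\hbar=c=1$ and denote transverse position and momentum by $\bx$ and
$\bp$. The ions pass through $\bb_1=0$ and $\bb_2=\bb$. Their potential is
\cite{sw,bm}
\be
V=(1-\alpha_z)\,\delta(t-z)\,a_1\ln|\bx-\bb_1|^2
 +(1+\alpha_z)\,\delta(t+z)\,a_2\ln|\bx-\bb_2|^2 .
\ee
Let $\psi_R$ and $\psi_L$ be the two-component parts of the spinor with
$\alpha_z=+1$ and $-1$, and let $u=(t-z)/2$, $v=(t+z)/2$. The planes $u=0$ and
$v=0$ divide space-time into four wedges. Inside each wedge the Dirac equation
is free. In a suitable representation it reads
\be
i\partial_v\psi_R=D\psi_L,\qquad i\partial_u\psi_L=D^\dagger\psi_R,\qquad
D=m+i\boldsymbol{\sigma}\cdot\bp ,
\ee
with $D^\dagger D=M^2=m^2+\bp^2$. Across $u=0$ the component $\psi_L$ is
multiplied by $U_1$, and across $v=0$ the component $\psi_R$ is multiplied by
$U_2$, where
\be
U_j=|\bx-\bb_j|^{-2ia_j}.
\ee
By current conservation the solution in a wedge is fixed by the components
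which enter it.

With $\theta=M(e^yu+e^{-y}v)$ the general free solution is
\begin{align}
\psi_L&=\sqrt{\frac{M}{4\pi}}\int dy\,e^{-y/2}
 \left[e^{-i\theta}c(y)+e^{i\theta}d(y)\right],\nonumber\\
\psi_R&=\sqrt{\frac{M}{4\pi}}\,\frac DM\int dy\,e^{y/2}
 \left[e^{-i\theta}c(y)-e^{i\theta}d(y)\right].
\end{align}
The positive and negative energy amplitudes $c(y)$, $d(y)$ at rapidity $y$
are two-component functions in the transverse plane. The squared norm of
$\psi$ is $\int dy\,(\|c\|^2+\|d\|^2)$.

The field is boost invariant, so the variable $\nu$ conjugate to $y$ is
conserved. This basis was used by Gelis and Tanji \cite{gt} to construct
fermion mode functions for colliding nuclei. We take $c(y)=e^{i\nu y}c$ and
$d(y)=e^{i\nu y}d$, and use
$\int_0^\infty d\tau\,\tau^{\mu-1}e^{\mp i\tau}=\Gamma(\mu)e^{\mp i\pi\mu/2}$.
On the four half planes this gives
\begin{align}
\psi_L(0,\pm|v|)&=(4\pi)^{-1/2}\,\Gamma(\tfrac12-i\nu)\,|v|^{i\nu-1/2}L_\pm,
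\nonumber\\
\psi_R(\pm|u|,0)&=(4\pi)^{-1/2}\,\Gamma(\tfrac12+i\nu)\,|u|^{-i\nu-1/2}R_\pm,
\end{align}
where
\be
L_\pm=M^{i\nu}(\lambda^{\mp1}c+\lambda^{\pm1}d),\qquad R_\pm=\mp iWL_\mp,
\label{LR}
\ee
\be
\lambda=e^{\pi\nu/2+i\pi/4},\qquad
W=(m+i\boldsymbol{\sigma}\cdot\bp)\,(m^2+\bp^2)^{-1/2-i\nu}.
\label{W}
\ee
The operator $W$ is unitary. The second relation in eq.~(\ref{LR}) says that
each of the two side wedges reflects the incoming wave completely.

We start in the past wedge with a negative energy state, $c=0$. There are two
paths into the future wedge. On the first, $L_-=\lambda^{-1}M^{i\nu}d$ is
multiplied by $U_1$, reflected into $R_+$, and multiplied by $U_2$. On the
second, $R_-=i\lambda WM^{i\nu}d$ is multiplied by $U_2$, reflected into
$L_+$, and multiplied by $U_1$. Applying eq.~(\ref{LR}) to the final
amplitudes $c'$, $d'$ we find
\begin{align}
M^{i\nu}(\lambda c'+\lambda^{-1}d')&=\lambda^{-1}\,W^\dagger U_2W\,U_1\,M^{i\nu}d,
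\nonumber\\
M^{i\nu}(\lambda^{-1}c'+\lambda d')&=\lambda\,U_1\,W^\dagger U_2W\,M^{i\nu}d .
\end{align}
Since $\lambda^2-\lambda^{-2}=2i\cosh\pi\nu$, elimination of $d'$ gives
$c'=B(\nu)d$ with
\be
B(\nu)=\frac{M^{-i\nu}KM^{i\nu}}{2i\cosh\pi\nu},\qquad
K=[\,W^\dagger U_2W\,,\,U_1\,].
\label{B}
\ee
This is the retarded amplitude of Refs.~\cite{sw,bm} in another basis. The
commutator form makes its spectrum accessible. For example, $\|K\|\le2$ shows
that
\be
\rho(\nu)=B(\nu)B^\dagger(\nu)\le\cosh^{-2}\pi\nu
\ee
for arbitrary charges. Below $\|\cdot\|_2$ denotes the Hilbert--Schmidt norm
of an operator. It is shown in subsection~\ref{subsec:rem} that for $m,b>0$
the norm $\|K\|_2$ is finite and grows at most like a power of $\nu$. Hence
$\int d\nu\tr\rho(\nu)$ converges, and no regularization is needed at fixed
$b$ and $Y$.

\section{Multiplicity Distribution, Exchange Terms}\label{sec:stat}

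Initially all negative energy states are filled. The density matrix of the
outgoing electrons is therefore $\rho=BB^\dagger$. In rapidity space it is a
convolution with the kernel
$\tilde\rho(y)=\int\frac{d\nu}{2\pi}e^{i\nu y}\rho(\nu)$. By Wick's theorem
the $k$-electron densities are $k\times k$ determinants of $\rho$. The sum
over factorial moments then gives the usual formula for independent fermions
(cf.\ Refs.~\cite{htb,bgmp,ll}),
\be
\langle w^N\rangle=\det[1+(w-1)\chi\rho\chi]=\prod_i[1+(w-1)p_i].
\label{det}
\ee
Here $\chi$ projects on the rapidity interval and $p_i$ are the eigenvalues of
$\chi\rho\chi$. Thus $N$ is distributed like the number of successes in
independent trials with probabilities $p_i$.

To take $Y$ large we use an inequality from the theory of Szeg\H o limit
theorems \cite{ls}. If $F$ is twice continuously differentiable on $[0,1]$
and $F(0)=0$, then
\be
|\tr F(\chi\rho\chi)-\tr\chi F(\rho)\chi|\le
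\tfrac12\max|F''|\;\|(1-\chi)\rho\chi\|_2^2 .
\label{szego}
\ee
Indeed, let $e_i$ be an eigenbasis of $\chi\rho\chi$ in the range of $\chi$.
In the state $e_i$ the operator $\rho$ has mean $p_i$ and variance
$\|(1-\chi)\rho e_i\|^2$. Taylor expansion of $F$ around $p_i$ and summation
over $i$ give eq.~(\ref{szego}).

In our case
$\|(1-\chi)\rho\chi\|_2^2=\int dy\,\min(|y|,Y)\|\tilde\rho(y)\|_2^2$, which is
$o(Y)$ by dominated convergence. It follows that
\be
\lim_{Y\to\infty}\frac1Y\sum_iF(p_i)=T[F]\equiv
\int\frac{d\nu}{2\pi}\,\tr F\!\left(\frac{KK^\dagger}{4\cosh^2\pi\nu}\right).
\label{T}
\ee
This holds for every $b>0$. The choice $F(x)=\ln[1+(w-1)x]$ gives the left
side of eq.~(\ref{main}). Polynomials give the cumulants.

Let $n_k=T[x^k]$ and $\epsilon=n_2/n_1$. If pairs are produced at all, then
$\epsilon>0$. Eqs.~(\ref{det}) and (\ref{T}) give
\be
\langle N\rangle=n_1Y,\qquad
\frac{{\rm Var}\,N}{\langle N\rangle}\to1-\epsilon,\qquad
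\ln P(N=0)\le-(n_1+\tfrac12n_2)Y+o(Y),
\label{fano}
\ee
where $\ln(1-p)\le-p-p^2/2$ was used for the last relation.

Let $d_{TV}$ be the total variation distance from the Poisson distribution
with the same mean $\mu=\sum p_i$. Barbour and Hall \cite{bh} proved for
independent trials that
\[
\tfrac1{32}\min(1,\mu^{-1})\sum_ip_i^2\le d_{TV}\le
\mu^{-1}(1-e^{-\mu})\sum_ip_i^2 .
\]
Together with eq.~(\ref{T}) and $\sum p_i^2\le\tr\chi\rho^2\chi=n_2Y$ this
yields
\be
d_{TV}\le\epsilon\quad\mbox{for all }Y,\qquad
\liminf_{Y\to\infty}d_{TV}\ge\epsilon/32 .
\ee

The accuracy of the quasiboson approximation is therefore governed by
$\epsilon$, which does not depend on the energy. This agrees with the counting
of logarithms in Ref.~\cite{lms}. In $\langle N(N-1)\rangle$ the exchange term
$-n_2Y$ is indeed small compared to $n_1^2Y^2$. However, the exchange terms
exponentiate, and in the exponent they have the same power of $Y$ as the
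direct term.

\section{Close Collisions}\label{sec:close}

For $mb\ll1$ there is a wide range of transverse distances,
$b\ll|\bx|\ll1/m$, in which the problem has no scale. We first solve the scale
invariant problem and then bound the remainder. From now on $\chi$ is the
projector on $b\le|\bx|<1/m$, and $\Lambda=\ln(1/mb)$.

\subsection{Diagonalization by Coulomb Phases}

A superscript $0$ denotes $m=0$ and $b=0$. The matrix $W^0$ is off-diagonal.
Hence $K^0$ splits into two scalar operators, in which $W$ is replaced by
$W_\pm=e^{\pm i\varphi_p}p^{-2i\nu}$. They are mirror images of each other, so
it suffices to treat $W_+$. In polar coordinates we use the eigenstates of
dilatations and rotations, familiar from the BFKL equation,
\be
|s,l\rangle=\frac{r^{-1-2is}e^{il\varphi}}{\pi\sqrt2},\qquad
U_j|s,l\rangle=|s+a_j,l\rangle .
\ee
Their Fourier transforms follow from
\be
\int_0^\infty dr\,r^{-2is}J_{|l|}(pr)=2^{-2is}e^{-2i\delta_l(s)}p^{-1+2is}.
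\ee
Multiplying by $W_+$ and transforming back, we get, up to a phase independent
of $s$,
\be
W_+|s,l\rangle=e^{-2i\omega(s)}|s-\nu,l+1\rangle,\qquad
\omega(s)=\delta_l(s)-\delta_{l+1}(s-\nu).
\ee
Consequently
\be
K^0|s,l\rangle=\left(e^{2i[\omega(s+a_1+a_2)-\omega(s+a_1)]}
-e^{2i[\omega(s+a_2)-\omega(s)]}\right)|s+a_1+a_2,l\rangle .
\ee
The bracket has the modulus $2|\sin\phi_l(s+a_+,\nu)|$, with $\phi_l$ from
eq.~(\ref{phi}). Thus $\rho^0=K^0K^{0\dagger}/(4\cosh^2\pi\nu)$ is diagonal.
After a shift of $s$ its eigenvalues are
\be
\rho_l(s,\nu)=\frac{\sin^2\phi_l(s,\nu)}{\cosh^2\pi\nu}.
\label{occ}
\ee
Since $\Delta_l$ is odd, $\phi_{-1-l}(s,\nu)=\phi_l(\nu-s,\nu)$. The negative
values of $l$ and the second spin state therefore give a factor 4. The
variable $2s$ is conjugate to $\ln r$, so that
\be
\tr\chi F(\rho^0)\chi=\frac{4\Lambda}{\pi}\sum_{l\ge0}\int ds\,F(\rho_l).
\label{dos}
\ee

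We also need convergence of this sum. The integral representation of the
trigamma function gives
$\delta_l''(s)=2\int_0^\infty d\tau\,\tau e^{-|l|\tau}\sin(2s\tau)/\sinh\tau$.
Integrating twice, one has
\be
\Delta_l(s)=2\int_0^\infty d\tau\,A(\tau)\,e^{-|l|\tau}\sin2s\tau,\qquad
A(\tau)=\frac{\sin a_1\tau\,\sin a_2\tau}{\tau\sinh\tau}.
\label{intrep}
\ee
Parseval's formula and a geometric sum lead to
\be
\sum_{l\ge0}\int ds\,\phi_l^2=2\pi\int_0^\infty d\tau\,A^2(\tau)\,
\frac{\cosh\tau-\cos2\nu\tau}{\sinh\tau}.
\label{pars}
\ee
The same formula holds for $\partial_s\phi_l$, with an extra factor $4\tau^2$
in the integrand. Both integrals are $O(1+\nu^2)$.

In the following $C$ stands for constants which are independent of $m$ and
$b$. They may depend on the charges and grow like a power of $|\nu|$. For each
$l$ the operator $\rho^0$ is a convolution in $\ln r$. Using
$\min(|y|,\Lambda)\le1+y^2$ we get
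\[
\|(1-\chi)\rho^0\chi\|_2^2\le C\sum_l\int ds\,[\rho_l^2+(\partial_s\rho_l)^2]
\le C\cosh^{-4}\pi\nu .
\]
Eqs.~(\ref{szego}) and (\ref{dos}) now give
\be
\int\frac{d\nu}{2\pi}\tr F(\chi\rho^0\chi)=
\frac{2\Lambda}{\pi^2}\sum_{l\ge0}\int d\nu\,ds\,F(\rho_l)+O(1).
\label{model}
\ee

\subsection{Finite Mass and Impact Parameter}\label{subsec:rem}

It remains to show that $T[F]$ differs from the left side of
eq.~(\ref{model}) by $O(1)$. Let $\chi_h$ project on $h\le|\bx|<2h$, where $h$
runs over the values $2^nb$ with integer $n$. We shall prove that for
$mb\le1$
\be
\sum_h\|\chi_hE\|_2\le C,\qquad E=K-\chi K^0 .
\label{claim}
\ee

This is sufficient for the following reason. By eqs.~(\ref{dos}) and
(\ref{pars}), with $\ln2$ in place of $\Lambda$, one has
$\|\chi_hK^0\|_2\le C$. The trace norm of
$K^\dagger K-(\chi K^0)^\dagger\chi K^0$ is then at most
\[
\sum_h\left(2\|\chi_hK^0\|_2+\|\chi_hE\|_2\right)\|\chi_hE\|_2\le C .
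\]
By Lidskii's inequality this trace norm bounds the sum of the absolute
differences of the ordered eigenvalues. Moreover $X^\dagger X$ and
$XX^\dagger$ have the same nonzero eigenvalues. Hence
\[
|\tr F(\rho(\nu))-\tr F(\chi\rho^0\chi)|\le C\max|F'|\,\cosh^{-2}\pi\nu ,
\]
which is integrable over $\nu$.

To prove eq.~(\ref{claim}) we use a dyadic decomposition, a standard tool of
harmonic analysis \cite{stein}. Choose a smooth $\vartheta\ge0$ supported in
$(\frac12,2)$ with $\sum_n\vartheta(2^nx)=1$ for $x>0$. Put
\[
f_r=\vartheta(|\bx|/r)\,U_1,\qquad g_{r'}=\vartheta(|\bx-\bb|/r')\,U_2,\qquad
K_{rr'}=[W^\dagger g_{r'}W,f_r],
\]
where $r,r'$ run over the same values as $h$. Then $K=\sum K_{rr'}$ converges
strongly, and likewise $K^0=\sum K^0_{rr'}$. With $\bar r=\max(r,r')$ and
$\xi_1=\max(r/r',r'/r)$ the following estimates hold:
\begin{align}
\|K_{rr'}\|_2&\le C\xi_1^{-1/4},\label{ea}\\
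\|K_{rr'}\|_2&\le C\xi_1^{1/2}/(m\bar r),\label{eb}\\
\|K_{rr'}-K^0_{rr'}\|_2&\le C\xi_1\big[(m\bar r)^{1/4}+b/\bar r\big],\label{ec}\\
\|\chi_hK_{rr'}\|_2&\le C\xi_1^{1/2}\,h/\bar r,\label{ed}\\
\|\chi_hK_{rr'}\|_2&\le C\bar r/h\qquad\quad\mbox{for }h\ge4(\bar r+b),\label{ee}\\
\|K_{rr'}\|_2&\le C(\bar r/b)^2\qquad\mbox{for }\bar r\le b/8.\label{ef}
\end{align}
Eqs.~(\ref{ea}), (\ref{ed}) and (\ref{ee}) hold also for $K^0_{rr'}$, the last
one for $h\ge4\bar r$.

The first four estimates are obtained in momentum space. The operator
$K_{rr'}$ maps $e^{i\bp\cdot\bx}$ to
\be
\int\frac{d^2k\,d^2q}{(2\pi)^4}\,\hat f_r(\bk)\,\hat g_{r'}(\bq)\,
S\,e^{i(\bp+\bk+\bq)\cdot\bx},
\label{symb}
\ee
\[
S=W^\dagger(\bp+\bk+\bq)W(\bp+\bk)-W^\dagger(\bp+\bq)W(\bp).
\]
Norms of $S$ refer to the variable $\bp$. Suppose that
$\|S\|_{L^2}\le k^\mu q^{\mu'}$ with $\mu,\mu'\ge0$. The inequalities of
Minkowski and Young, followed by scaling, then give
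\be
\|K_{rr'}\|_2\le C\|k^\mu\hat f_r\|_{L^{4/3}}\|q^{\mu'}\hat g_{r'}\|_{L^{4/3}}
\le C\,r^{1/2-\mu}\,r'^{\,1/2-\mu'}.
\label{young}
\ee
Bounds on $S$ which are sums of such terms are treated term by term.

Since $W$ is homogeneous in $(m,\bp)$ with an imaginary degree, its $n$-th
derivatives are bounded by $C(m+p)^{-n}$. In particular
$|W(\bp+\bk)-W(\bp)|\le Ck/(k+p)$. Let $k_<$ and $k_>$ be the smaller and the
larger of $k$ and $q$. It follows that
\[
|S|\le C\sum_{\bp_0=0,-\bk,-\bq}\frac{k_<}{k_<+|\bp-\bp_0|}.
\]
Further, $S$ vanishes for $\bk=0$ and for $\bq=0$, so it is the double
integral of its mixed second derivative. This gives $|S|\le Ckq/p^2$ for
$p>2(k+q)$, and $\|S\|_{L^2}\le Ckq/m$ for all $k,q$. The last bound proves
eq.~(\ref{eb}).

The two pointwise bounds give
$\|S\|_{L^2}^2\le Ck_<^2[1+\ln(k_>/k_<)]$. Hence
$\|S\|_{L^2}\le Ck^\mu q^{1-\mu}$ for $\frac14\le\mu\le\frac34$. The choices
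$\mu=\frac14$ and $\mu=\frac34$ prove eq.~(\ref{ea}).

For eq.~(\ref{ec}) we first remove the mass. From $|W-W^0|\le Cm/(m+p)$ we
have $\|S-S^0\|_{L^4}\le Cm^{1/2}$. The pointwise bounds give
$\|S-S^0\|_{L^{4/3}}\le C(k+q)^{3/2}$. By H\"older's inequality
$\|S-S^0\|_{L^2}\le Cm^{1/4}(k^{3/4}+q^{3/4})$, and eq.~(\ref{young}) yields
the first term. Moving ion 2 to the origin changes $\hat g_{r'}$ by at most
$qb|\hat g_{r'}|$. Eq.~(\ref{young}) with $\mu=\frac12$, $\mu'=\frac32$ then
gives $Cb/r'$, which yields the second term.

For eq.~(\ref{ed}) we use $\|S\|_{L^2}\le C\sqrt{kq}$. At fixed $\bx$ the
$L^2$ norm in $\bp$ of expression (\ref{symb}) is then at most
$C\|k^{1/2}\hat f_r\|_{L^1}\|q^{1/2}\hat g_{r'}\|_{L^1}\le C/\sqrt{rr'}$. Its
square is integrated over an area $3\pi h^2$.

The last two estimates are obtained in position space. The bounds on the
derivatives of $W$ imply that its kernel is at most $C/|\bx-\bx'|^2$ for
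$\bx\ne\bx'$ (Ref.~\cite{stein}, Ch.~VI, Sect.~4.4). In eq.~(\ref{ee}) we have
$\chi_hf_r=0$, so the left side is at most
$\|\chi_hW^\dagger g_{r'}\|_2\le Cr'/h$. In eq.~(\ref{ef}) the supports of
$f_r$ and $g_{r'}$ are at least $b/2$ apart, so the left side is at most
$2\|g_{r'}Wf_r\|_2\le Crr'/b^2$.

Geometric means of eq.~(\ref{ea}) with eq.~(\ref{eb}) for large $\bar r$, and
with eq.~(\ref{ef}) for small $\bar r$, show that $\sum\|K_{rr'}\|_2$
converges for all $m,b>0$. This is the bound on $\|K\|_2$ used in
section~\ref{sec:amp}.

Now let $mb\le1$. Write $\{x\}=\max(x,1/x)$ and define
\[
\xi_2=\min\big(\{\bar r/b\},\{m\bar r\}\big),\qquad \xi_3=\{h/\bar r\},\qquad
{\cal E}=\|\chi_h(K_{rr'}-\chi K^0_{rr'})\|_2 .
\]
We claim that
\be
{\cal E}\le C\xi_1^{-1/4},\qquad {\cal E}\le C\xi_1\xi_2^{-1/4},\qquad
{\cal E}\le C\xi_1\xi_2/\xi_3 .
\label{three}
\ee
The first bound follows from eq.~(\ref{ea}).

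For the second, note that eqs.~(\ref{ea}), (\ref{ed}) and (\ref{ee}) give
$\|\chi_hK^0_{rr'}\|_2\le C\xi_1/\xi_3$. Suppose $\bar r$ lies outside
$[b,1/m]$. Then $\|K_{rr'}\|_2\le C\xi_1/\xi_2$ by eqs.~(\ref{ea}),
(\ref{eb}) and (\ref{ef}), and $\chi_h\chi\ne0$ requires $\xi_3\ge\xi_2$.
Suppose instead that $\bar r$ lies inside. Then we write the difference as
$(K_{rr'}-K^0_{rr'})+(1-\chi)K^0_{rr'}$. Eq.~(\ref{ec}) bounds the first part,
and $\chi_h(1-\chi)\ne0$ requires $\xi_3\ge\xi_2/2$.

The third bound follows from eq.~(\ref{ed}) if $h\le\bar r$ and from
eq.~(\ref{ee}) if $h\ge4(\bar r+b)$. In between one has $\xi_3\le8\xi_2$, and
the first bound suffices.

The geometric mean of the three bounds with weights
$\frac{40}{49},\frac{8}{49},\frac1{49}$ is
${\cal E}\le C(\xi_1\xi_2\xi_3)^{-1/49}$. The sum over $h,r,r'$ is thus
bounded by a product of three convergent geometric series. This proves
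eq.~(\ref{claim}), and with it
\be
T[F]=\frac{2\Lambda}{\pi^2}\sum_{l\ge0}\int d\nu\,ds\,
F\!\left(\frac{\sin^2\phi_l}{\cosh^2\pi\nu}\right)+O(1).
\label{final}
\ee
Eq.~(\ref{main}) is the case $F(x)=\ln[1+(w-1)x]$.

\subsection{Coulomb Corrections and Pauli Blocking}

Eq.~(\ref{final}) gives
\be
n_k=c_k\ln\frac1{mb}+O(1),\qquad
c_k=\frac2{\pi^2}\sum_{l\ge0}\int d\nu\,ds\,
\frac{\sin^{2k}\phi_l}{\cosh^{2k}\pi\nu}.
\label{ck}
\ee
The coefficient $c_1$ of the mean contains the mixed Coulomb corrections
omitted in Ref.~\cite{lm}. For $mb\to0$ the parameter $\epsilon$ tends to
$c_2/c_1>0$, which depends only on the charges.

To compare with known results we replace $\sin\phi_l$ by $\phi_l$ in $c_1$.
This gives an upper bound $Q$, and $Q-c_1=O(a_1^4a_2^4)$. From
eq.~(\ref{pars}) and
$\int d\nu\cos(2\nu\tau)/\cosh^2\pi\nu=2\tau/(\pi\sinh\tau)$ one finds
\be
Q=\frac8{\pi^2}\int_0^\infty d\tau\,
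\frac{\sin^2a_1\tau\,\sin^2a_2\tau}{\tau^2}\,H(\tau),\qquad
H=\frac{\cosh\tau}{\sinh^3\tau}-\frac{\tau}{\sinh^4\tau}.
\label{Q}
\ee
With $G=\sinh^{-2}\tau$ one has $H=-G'/2-\tau(G''-4G)/6$ and
$\int_0^\infty\tau^nG\,d\tau=2^{1-n}n!\,\zeta(n)$. Partial integration gives
\[
\int_0^\infty d\tau\,\tau^{2k}H=\frac{(2k)!}{3\cdot2^{2k-1}}
\big[(2k+1)\zeta(2k+1)-(2k-2)\zeta(2k-1)\big].
\]
For $k=1$ the boundary terms replace $(2k-2)\zeta(2k-1)$ by 1. Keeping the
lowest order in $a_2$ and summing the power series in $a_1$, we obtain
\be
c_1\simeq\frac{8a_2^2}{3\pi^2}\,{\rm Re}\big[\psi(1+ia_1)-\psi(1)-a_1^2
+ia_1(1+a_1^2)\psi'(1+ia_1)\big],
\label{LM}
\ee
where $\psi$ is the digamma function. This coincides with eq.~(26) of Lee and
Milstein \cite{lm}. They used the quasiclassical Green's function in the rest
frame of one ion, so the agreement is an independent check, including the
normalization. The Born value is $\frac8{\pi^2}[\zeta(3)-\frac13]a_1^2a_2^2$.

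For small charges eq.~(\ref{ck}) gives $c_2/c_1\simeq\kappa\,(a_1a_2)^2$ with
\be
\kappa=\frac{1}{4[\zeta(3)-\frac13]}\sum_{l\ge0}\int d\nu\,ds\,
\frac{X_l^4}{\cosh^4\pi\nu},\qquad X_l=\delta_l''(s)-\delta_{l+1}''(s-\nu).
\ee
A simple lower bound shows that $\kappa$ is not small. Put $x=2s$ and
$\Psi=x/(1+x^2)^3$. Then
$\int dx\,\Psi\sin x\tau=\frac\pi8\tau(1+\tau)e^{-\tau}$ and
$\int dx\,|\Psi|^{4/3}=55\pi/648$. Using $\cos2\nu\tau\le1$ we get
\[
\int dx\,\Psi X_0=\frac\pi4\int_0^\infty d\tau\,
\frac{\tau^2(1+\tau)e^{-\tau}}{\sinh\tau}\,(1-e^{-\tau}\cos2\nu\tau)
\ge\pi\beta ,
\]
where $\beta=4-\frac34\zeta(3)-\frac{21}8\zeta(4)=0.2573\ldots$ H\"older's
inequality and $\int d\nu\cosh^{-4}\pi\nu=4/(3\pi)$ then give
\be
\kappa\ge\frac{\beta^4\,(648/55)^3}{6\,[\zeta(3)-\frac13]}>1.37 .
\ee

For lead ions the full expression is needed. If $a_1=a_2=a$, expanding
$1/\sinh\tau$ in eq.~(\ref{intrep}) gives the elementary series
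\be
\Delta_l(s)=\sum_{j=l+1,\,l+3,\ldots}\arg\left[1+\frac{4a^2}{(j-2is)^2}\right].
\ee
For $a=0.6$, i.e.\ $Z\simeq82$, its values are
\begin{center}
\begin{tabular}{c|cccccc}
$s$ & 0.25 & 0.50 & 0.75 & 1.00 & 1.25 & 1.50\\ \hline
$\Delta_0$ & 0.56 & 0.74 & 0.61 & 0.44 & 0.33 & 0.26\\
$\Delta_1$ & 0.16 & 0.26 & 0.29 & 0.28 & 0.25 & 0.22
\end{tabular}
\end{center}
By eq.~(\ref{occ}) the mode with $l=0$, $\nu=0$, $s=\frac12$ is occupied with
a probability of about $0.2$. The quasiboson picture requires all such
probabilities to be negligible.

The following numbers are hand estimates without error bounds, and no proof
above depends on them. The trapezoidal rule for eq.~(\ref{Q}) gives
$Q\approx0.053$. Both $Q-c_1$ and $c_2$ come almost entirely from $l=0$. The
trapezoidal rule with step $\frac14$ in $s$ and $\nu$, applied to the table,
gives $c_1\approx0.049$ and $c_2\approx0.0045$. In the limit of small $mb$ the
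variance is thus about 9 percent below the Poisson value.

The Born value of $c_1$ is $0.091$. Adding the two single-ion corrections from
eq.~(\ref{LM}), as in Ref.~\cite{lm}, gives $0.040$. The mixed terms therefore
raise this coefficient by about 20 percent, to $0.54$ of the Born value. This
is close to the ratio $0.57$ found numerically by Baltz \cite{baltz} for a
related quantity, the mean multiplicity for extended gold ions at $b=0$ and
$\gamma=100$.

\section{Conclusions. Outlook}\label{sec:co}

For two ions on the light cone multiple pair production can be treated without
the quasiboson approximation and without an expansion in either charge. At any
impact parameter the distribution is determined by the commutator in
eq.~(\ref{B}). It is narrower than a Poisson distribution by an amount which
persists for an arbitrarily long rapidity interval. For close collisions the
leading term of every cumulant is given explicitly by eq.~(\ref{final}).

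Two quantities have not been calculated. One is the bounded term next to
$\ln(1/mb)$. It matters in practice, since this logarithm is only about 3 for
grazing Pb--Pb collisions. It is contained in eq.~(\ref{T}), whose evaluation
for $mb\sim1$ is a two-dimensional eigenvalue problem for each $\nu$. The
other is the contribution of leptons near the beam rapidities, which lies
outside the light cone model. Both are needed for a precise comparison with
multiple pair production in neutron-tagged events at the LHC.

\end{document}
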